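\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Near-Optimal Orthogonal Arrays by a Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal array with $m$ columns, $n$ symbols and strength $t\geq 2$ must have $(mn/t)^{\Omega(t)}$ rows, by a 1947 bound of Rao. Harvey and Sahami (2024) gave a deterministic construction with $(cmn/t)^{35t}$ rows for all parameters, using algebraic geometry codes and Linnik's theorem on primes in arithmetic progressions. We give a short, elementary proof of their theorem, with the better bound $(3mn/t)^{4t}$. The construction makes two greedy passes over the columns, and the only theorem it quotes is Bertrand's postulate.

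The same approach gives efficient $t$-independent hash functions with any domain and codomain. Their construction time matches the one that Harvey and Sahami obtained under the generalized Riemann hypothesis, and needs no such assumption.
\end{abstract}

\section{Introduction}

Orthogonal arrays originate in Rao's work on factorial experiments \cite{Rao}; the book \cite{HSS} is a standard reference. Write $\Z_n=\{0,\ldots,n-1\}$ and $[m]=\{1,\ldots,m\}$. An \emph{$[s,m,n,t]$ orthogonal array} is an $s\times m$ matrix over $\Z_n$ in which any $t$ columns show every element of $\Z_n^t$ equally often. Rows may repeat. The aim is to make $s$ small when $m$, $n$ and $t$ are given.

For a prime power $n\geq m$, Bush \cite{Bush} attained $s=n^t$ by evaluating polynomials. In general more rows are needed, since Rao's bound \cite[Theorem 2.1]{HSS} gives
\[
s ~\geq~ \binom{m}{\lfloor t/2\rfloor}(n-1)^{\lfloor t/2\rfloor}.
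\]
Accordingly, a construction with $s\leq (Cmn/t)^{Ct}$ for an absolute constant $C$ is called \emph{near-optimal}.

\paragraph{Previous constructions.}
Kuperberg, Lovett and Peled \cite{KLP} showed that near-optimal arrays exist for all parameters. Their proof uses a local central limit theorem and does not give an efficient algorithm.

Harvey and Sahami \cite{HS} found a deterministic algorithm, the only earlier one that we know to be near-optimal for all parameters. They start from a linear code over a field of size $q\equiv 1\pmod n$. In each coordinate one field element is declared bad, and the other $q-1$ are divided evenly among the $n$ symbols. The bad entries of a codeword are then refilled in all possible ways. This plan calls for a small field of the right size, which they obtain from Linnik's theorem. It also calls for a code of large dual distance whose words have few bad entries, which they obtain from the modular curves $X_0(11\ell)$. A variant \cite[Section 6]{HS} picks the code and the bad values at random. It avoids the curves, but it is not deterministic and still uses Linnik's theorem.

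\paragraph{Our results.}
We prove the following theorem without either of those tools.

\begin{theorem}\label{thm:main}
For all integers $n\geq 2$ and $1\leq t\leq m$, there is an $[s,m,n,t]$ orthogonal array with
\[
s ~\leq~ (3mn/t)^{4t}.
\]
A deterministic algorithm outputs this array in time $\poly(sm)$.
\end{theorem}

The entries of the array are given by formula \eqref{eq:entries} below. The main theorem of \cite{HS} has the same runtime and the bound $(cmn/t)^{35t}$, or in its precise form $n^{5t}\big(c(n+11+m/t)^5\big)^{6t}$. Theorem~\ref{thm:main} implies both forms; for the second, note that $3m/t\leq(n+11+m/t)^2$.

We keep the refilling step of Harvey and Sahami and make two changes. First, we allow up to $n-1$ bad symbols in each column, so $q$ need not satisfy any congruence. Second, we show that \emph{any} orthogonal array over a large enough alphabet has few bad entries in every row once its columns are shifted greedily. Section~\ref{sec:abstract} carries this out. The code then needs no property other than its size and dual distance, and Varshamov's greedy code \cite{Var} suffices. Section~\ref{sec:greedy} includes his argument and completes the proof.

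The result can be viewed as a greedy counterpart of the randomized variant in \cite{HS}, with our shifts in the role of its vector of bad values. The rule for choosing the shifts is the method of conditional expectations with exponential weights, as in Erd\H{o}s and Selfridge \cite{ES} and Raghavan \cite{Rag}. Porat and Rothschild \cite{PR} used conditional expectations in a similar spirit, to build codes in time polynomial in the number of codewords.

\subsection{Hash Functions}

A random vector in $\Z_n^m$, or equivalently a random function $[m]\to\Z_n$, is \emph{$t$-independent} if any $t$ of its coordinates are independent and uniform. Thus a matrix is an $[s,m,n,t]$ orthogonal array exactly when a uniformly random row is $t$-independent. In hashing, one wants to sample a single row and read its entries without writing down the matrix. Wegman and Carter \cite{WC} did this when $n$ is a prime power, and Harvey and Sahami did it for all $n$. Allowing several bad symbols simplifies their result as well.

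\begin{theorem}\label{thm:hash}
For all integers $n\geq2$ and $1\leq t\leq m$, there is a $t$-independent hash function $[m]\to\Z_n$ that occupies $O(t\log(mn))$ bits, is evaluated in time $O(t)$, and is constructed in expected time $O(t)+\polylog(mn)$.
\end{theorem}

The model of computation is that of \cite{HS}, and is recalled in Section~\ref{sec:hash}. In \cite{HS} this construction time is proved under the generalized Riemann hypothesis, and the second open question there asks whether the hypothesis can be removed. Theorem~\ref{thm:hash} removes it by using a different hash family.

\section{The abstract construction using column shifts}\label{sec:abstract}

The following lemma changes the alphabet of an arbitrary orthogonal array. The array need not be linear, and $q$ need not be a prime power.

\begin{lemma}\label{lem:convert}
Let $q\geq n\geq 2$ and $1\leq t\leq m$ be integers. Given an $[S,m,q,t]$ orthogonal array $A$, Algorithm~\ref{alg:convert} outputs an $[s,m,n,t]$ orthogonal array with
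\[
S ~\leq~ s ~\leq~ S^2e^{n^2m/q},
\]
and runs in time $\poly(sm)$.
\end{lemma}

Let $r=q\bmod n$. Call the symbols of $\Z_q$ smaller than $r$ \emph{bad}, and the others \emph{good}. The good symbols are $q-r$ consecutive integers, so they are spread evenly over the residues modulo $n$. For a vector $u\in\Z_q^m$ with at most $\tau$ bad entries, and for $y\in\Z_n^\tau$, define $F(u,y)\in\Z_n^m$ by
\[
F(u,y)_j ~=~
\begin{cases}
u_j\bmod n & \text{if $u_j$ is good,}\\
y_\ell & \text{if $u_j$ is the $\ell$th bad entry of $u$ from the left.}
\end{cases}
\]
We will replace each row $u$ by the $n^\tau$ rows $F(u,y)$. To keep this factor small, give a row with $z$ bad entries the weight $n^z$, so that the factor is just the largest weight. The algorithm shifts each column in turn so that its bad entries fall on rows of small total weight.

\begin{algorithm}[ht]
\caption{Converting an array $A$ over $\Z_q$ to an array over $\Z_n$.}
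\label{alg:convert}
\begin{algorithmic}[1]
\State Give every row of $A$ weight $1$
\For{$j=1,\ldots,m$}
  \State For $b\in\Z_q$, let $R_b$ be the set of rows $i$ such that $(A_{i,j}+b)\bmod q$ is bad
  \State Let $b_j$ be the least $b$ that minimizes the total weight of $R_b$
  \State Add $b_j$ to every entry of column $j$, modulo $q$
  \State Multiply the weight of every row in $R_{b_j}$ by $n$
\EndFor
\State Let $\tau$ be the largest number of bad entries in a row of the shifted array
\State For each of its $S$ rows $u$ and each $y\in\Z_n^\tau$, output the row $F(u,y)$
\end{algorithmic}
\end{algorithm}

We first check that refilling preserves independence. For $r=1$ this is due to Harvey and Sahami \cite[Section 2]{HS}.

\begin{claim}\label{clm:fill}
Let $u$ be a $t$-independent random vector in $\Z_q^m$ that always has at most $\tau$ bad entries. Let $y\in\Z_n^\tau$ be uniform and independent of $u$. Then $F(u,y)$ is $t$-independent.
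\end{claim}

\begin{proof}
For $\alpha\in\Z_q$ and $\beta\in\Z_n$, let $P(\alpha,\beta)$ be $1/n$ if $\alpha$ is bad, and the indicator of $\alpha\equiv\beta\pmod n$ if $\alpha$ is good. For every $\beta$, its average over $\alpha\in\Z_q$ is
\[
\frac1q\Big(\frac rn+\frac{q-r}{n}\Big) ~=~ \frac1n.
\]
Fix a set $J\subseteq[m]$ of size $t$ and values $\beta_j\in\Z_n$ for $j\in J$. Once $u$ is fixed, different bad entries receive different coordinates of $y$. Hence
\[
\Pr\big[F(u,y)_j=\beta_j ~~\forall j\in J\big]
~=~ \mathbb{E}\Big[\prod_{j\in J}P(u_j,\beta_j)\Big]
~=~ n^{-t},
\]
where the last step holds because the $u_j$ with $j\in J$ are independent and uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convert}]
A shift permutes the symbols of a column, so the shifted array is still an $[S,m,q,t]$ orthogonal array. By Claim~\ref{clm:fill}, applied to a uniformly random row, the output is an $[s,m,n,t]$ orthogonal array with $s=Sn^\tau$.

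Let $W$ denote the total weight of the rows; initially $W=S$. In any iteration, each row lies in exactly $r$ of the $q$ sets $R_b$, so the lightest of these sets has weight at most $rW/q$. The iteration therefore multiplies $W$ by at most $1+(n-1)r/q\leq e^{n^2/q}$. At the end some row has weight $n^\tau$, and so
\[
n^\tau ~\leq~ W ~\leq~ Se^{n^2m/q}.
\]
This gives the bound on $s$.

The loop makes $O(mqS)$ arithmetic operations, and the total weight never exceeds $Sn^\tau=s$. Writing the output takes $O(sm)$ more operations. Every symbol occurs in each column of $A$, so $q\leq S\leq s$ and the runtime is $\poly(sm)$.
\end{proof}

\section{Construction using greedy linear codes}\label{sec:greedy}

To prove Theorem~\ref{thm:main}, it remains to supply an input for Lemma~\ref{lem:convert}.

\paragraph{The prime.}
Bertrand's postulate states that $(x,2x]$ contains a prime for every real $x\geq1$. Use trial division to find the least prime $q$ with
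\begin{equation}\label{eq:q}
n^2m/t ~<~ q ~\leq~ 2n^2m/t.
\end{equation}
Since $t\leq m$, we have $q>n$.

\paragraph{The code.}
The next lemma is Varshamov's construction \cite{Var}, in the language of arrays.

\begin{lemma}\label{lem:code}
For any prime $q$ and integers $1\leq t\leq m$, an $[S,m,q,t]$ orthogonal array with $S\leq\binom mt q^t$ can be constructed deterministically in time $\poly(Sm)$.
\end{lemma}

\begin{proof}
Let $N=\binom mt q^{t-1}$, and let $S=q^k$ be the least power of $q$ exceeding $N$, so $S\leq qN$. For $j=1,\ldots,m$, let $a_j$ be the lexicographically first vector of $\F_q^k$ that is not a linear combination of at most $t-1$ of $a_1,\ldots,a_{j-1}$. (The empty combination is $0$.) These combinations are covered by at most $\binom{m-1}{t-1}\leq\binom mt$ spans, each of size at most $q^{t-1}$. So at most $N<S$ vectors are excluded. Hence $a_j$ exists, and it can be found in time $\poly(Sm)$ by listing those spans.

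Any $t$ of the vectors $a_j$ are linearly independent, since the last vector occurring in a dependence would have been excluded. Thus for every $J\subseteq[m]$ of size $t$, the linear map $x\mapsto(\langle a_j,x\rangle)_{j\in J}$ from $\F_q^k$ to $\F_q^J$ is onto, and so takes all values equally often. The required array has one row $(\langle a_j,x\rangle)_{j\in[m]}$ for each $x\in\F_q^k$.
\end{proof}

\paragraph{The array.}
We identify $\F_q$ with $\Z_q$ and combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:q} and $\binom mt\leq(em/t)^t$, the array of Lemma~\ref{lem:code} has
\[
S ~\leq~ (em/t)^t\,(2n^2m/t)^t ~=~ (2e)^t(mn/t)^{2t}
\]
rows. Since $n^2m/q<t$, Lemma~\ref{lem:convert} turns it into an $[s,m,n,t]$ orthogonal array with
\[
s ~\leq~ e^tS^2 ~\leq~ (4e^3)^t(mn/t)^{4t} ~\leq~ (3mn/t)^{4t},
\]
using $4e^3<81$. All steps are deterministic, and they take time $\poly(sm)$ because $q\leq S\leq s$.
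\end{proof}

Written out, the array has rows indexed by pairs $(x,y)\in\F_q^k\times\Z_n^\tau$. With $u_j=(\langle a_j,x\rangle+b_j)\bmod q$ and $r=q\bmod n$, its entries are
\begin{equation}\label{eq:entries}
M_{(x,y),\,j} ~=~
\begin{cases}
u_j\bmod n & \text{if } u_j\geq r,\\
y_{\,|\{i\leq j\,:\,u_i<r\}|} & \text{if } u_j<r.
\end{cases}
\end{equation}

\section{Implementing the hash function}\label{sec:hash}

This section is not needed for Theorem~\ref{thm:main}. As in \cite[Section 5]{HS}, we charge unit time for an arithmetic operation on $O(\log(mn))$-bit integers, and for a uniform sample from a range of such integers. Also as there, the evaluation procedure may draw random values and cache them.

Harvey and Sahami confine the bad entries to the roots of a monic polynomial of degree $t$. We do the same, and add a second polynomial to make room for several bad symbols.

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
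Let $L=\max\{m,n\}$. By Chebyshev's estimates, the interval $(L,2L]$ contains $\Omega(L/\log L)$ primes. Primality can be tested in polynomial time \cite{AKS}, so random sampling finds such a prime $p$ in expected time $\polylog(mn)$.

In $O(t)$ further steps, choose two independent polynomials over $\F_p$: a uniformly random monic $f$ of degree $t$, and a uniformly random $g$ of degree less than $t$. Let $q=p^2$. Reading their values as integers in $\Z_p$, define $u\in\Z_q^m$ by
\[
u_j ~=~ p\cdot f(j)+g(j) \qquad\text{for } j\in[m].
\]
The points $1,\ldots,m$ are distinct in $\F_p$. By interpolation, the values of $f$ and $g$ at any $t$ of them are independent and uniform, so $u$ is $t$-independent. If $u_j$ is bad then $u_j<n<p$, which forces $f(j)=0$. Hence $u$ has at most $t$ bad entries. By Claim~\ref{clm:fill}, $F(u,y)$ is $t$-independent for an independent uniform $y\in\Z_n^t$.

To evaluate the function at $j$, compute $u_j$ by Horner's rule. If it is good, return $u_j\bmod n$. Otherwise return the value cached for $j$, first drawing it uniformly from $\Z_n$ if there is none. Given $u$, the bad positions receive independent uniform values, so the answers have the same distribution as those of $F(u,y)$. The cache is a list of at most $t$ pairs. Thus evaluation takes time $O(t)$, and $p$, $f$, $g$ and the cache together occupy $O(t\log(mn))$ bits.
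\end{proof}

\section{Open Questions}

\begin{enumerate}
\item The exponent of $mn/t$ is $4t$ in Theorem~\ref{thm:main} and $\lfloor t/2\rfloor$ in Rao's bound. What is the smallest exponent that can be achieved for all alphabet sizes at once?

\item Once the $a_j$ and $b_j$ are known, \eqref{eq:entries} gives any row in time $\poly(m,\log n)$. Our search for them, however, takes time polynomial in the size of the array. This is all that the main theorem of \cite{HS} asserts, but the generator matrices of the algebraic geometry codes used there can be computed much faster. Is there an equally elementary construction whose description can be found in time $\poly(m,n)$?

\item Our arrays may have repeated rows, like those of \cite{HS} and unlike those of \cite{KLP}. Harvey and Sahami asked whether repetitions can be avoided. Can this be done by a greedy algorithm?
\end{enumerate}

\end{document}
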